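\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbf A}
\newcommand{\bH}{\mathbf H}
\newcommand{\bP}{\mathbf P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Sp}{Sp}

\title{Continuum dissolution of the levels of $N$-electron Dirac--Coulomb atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown and Ravenhall argued in 1951 that the Dirac--Coulomb operator of interacting electrons has no bound states. We prove this for any number of electrons when the speed of light $c$ is large, on every compact set of energies avoiding the non-relativistic thresholds. Each non-threshold Schr\"odinger level, discrete or embedded, turns into non-real eigenvalues of a dilated operator. For discrete levels we also obtain the term of order $c^{-4}$ in the width.
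\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background.} The Dirac--Coulomb operator is the usual starting point of relativistic quantum chemistry. Brown and Ravenhall \cite{BR} observed that its would-be bound states are degenerate with a continuum in which one electron has positive energy and another has negative energy. They concluded that the repulsion destroys these states, an effect known as continuum dissolution \cite{Su}. Derezi\'nski \cite{De}, following Jeziorski, presented the spectral theory of this operator as a list of open problems. The difficulty is that the kinetic energy is not elliptic, so the Coulomb potential is not relatively bounded.

The mathematical literature concerns two electrons. The preprint of Okaji, Kalf and Yamada \cite{OKY} announces essential self-adjointness and absence of eigenvalues. Deckert and Oelker \cite{DO} report a gap in its self-adjointness proof, and construct a distinguished extension for bounded external potentials. We use neither paper. Numerically, Pestka, Bylicki and Karwowski \cite{PBK} treated helium-like ground states as resonances; the review \cite{MFJM} quotes their widths as being of order $c^{-3}$. We know of no proof of dissolution for three or more electrons.

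Our starting point is the idea of Dumant \cite{Du}, who identifies poles of a continued Dirac resolvent with eigenvalues of a deformed operator, and who exploits the fact that conjugate deformation parameters give adjoint operators. His paper treats one particle. The method descends from Balslev and Combes \cite{BC} and, for Dirac operators, from \v Seba \cite{Se}.

\subsection*{Setting and goals.} Fix $N\ge2$ and $Z>0$. In atomic units, after subtraction of the rest energy, the operator is
\[
H=\sum_{j=1}^N\big(c\,\alpha_j\cdot p_j+c^2(\beta_j-1)\big)+V,\qquad
V=-\sum_j\frac Z{|x_j|}+\sum_{i<j}\frac1{|x_i-x_j|},
\]
in $\cH=\bigwedge^NL^2(\R^3,\C^4)$, with $p_j=-i\nabla_j$. Its formal limit is $h=p^2/2+V$ in $\bigwedge^NL^2(\R^3,\C^2)$. The set $\cT$ of thresholds consists of $0$ and the eigenvalues of the same Schr\"odinger operator with fewer electrons. It is closed and countable. Informally, Theorems \ref{T1} and \ref{T2} read as follows.

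\medskip
\textbf{Main result.} \textit{Let $I\subset\R\setminus\cT$ be compact. For large $c$, the Dirac--Coulomb operator has no eigenvalue in $I$. Every eigenvalue of $h$ in $I$ becomes a group of non-real resonances of the same total multiplicity.}

\medskip
\textbf{Application.} \textit{For a discrete level formed by one multiplet, with normalized eigenfunction $\phi$, these resonances satisfy}
\[
\Im z=-\frac{\pi^2}{2c^4}\sum_{i<j}\la\phi,\delta(x_i-x_j)\phi\ra+o(c^{-4}).
\]

The main result includes the levels for which this coefficient vanishes. We do not assume essential self-adjointness: the results hold for all scale-covariant realizations, and they exclude every $H^{1/2}$ solution of the eigenvalue equation. The lower bound on $c$ depends on $I$ and is not explicit. We therefore do not prove that the whole point spectrum is empty at a given value of $c$.

\subsection*{Proof strategy and organization.} In Section \ref{S2}, a complex dilation makes the mass term dissipative, and this replaces ellipticity. A true bound state can then be dilated in both complex directions. In Section \ref{S3} we deduce that it is smooth across the sphere $|x_1-x_2|=1/2c^2$, up to negligible errors. The two-body equation is singular there, as is known in physics (see \cite{CWW}). Smoothness forces the state to be negligible inside the sphere. This smallness propagates outwards and contradicts the finite vanishing order of Schr\"odinger eigenfunctions. In Section \ref{S4} the width is obtained by comparing the two conjugate dilations. Three lemmas are proved in the appendix.

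\section{The dilated Dirac--Coulomb operator}\label{S2}

This section relates the spectrum of $H$ to that of a non-self-adjoint operator. Write $\alpha_j=\tau_j\sigma_j$, where $\sigma_j$ are the Pauli matrices and $\tau_j$ exchanges the upper and lower components of electron $j$. Set
\[
D_j=\alpha_j\cdot p_j,\qquad D=\sum_jD_j,\qquad n=\sum_j\frac{1-\beta_j}2,\qquad A=cD+V.
\]
Then $H=A-2c^2n$, the operator $D$ changes $n$ by $\pm1$, and $h$ acts in $\ker n$. By Hardy's inequality, $A$ is symmetric on $H^1\cap\cH$ and maps $L^2$ to $H^{-1}$. The dilations $U_t\psi=e^{3Nt/2}\psi(e^t\cdot)$ satisfy $U_tAU_t^{-1}=e^{-t}A$.

\subsection*{Realizations} A \emph{realization} consists of a Hilbert space $\mathcal K\supset\cH$, an extension of $U_t$ to a strongly continuous unitary group on $\mathcal K$, and a self-adjoint operator $\bA\supset A$ in $\mathcal K$ with $U_t\bA U_t^{-1}=e^{-t}\bA$. We put $n=1$ on $\cH^\perp$ and $\bH=\bA-2c^2n$. If $H$ is essentially self-adjoint, its closure is an example. The larger space, an idea due to Naimark, guarantees existence in all cases.

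\begin{lemma}\label{real}
Every closed symmetric extension $S$ of $A$ in $\cH$ with $U_tSU_t^{-1}=e^{-t}S$ is contained in a realization.
\end{lemma}

\begin{proof}
Take $\mathcal K=\cH\oplus\cH$, the diagonal action of $U_t$, and $\bA=\left(\begin{smallmatrix}0&S^*\\S&0\end{smallmatrix}\right)$. Embed $\cH$ by $\psi\mapsto(\psi,\psi)/\sqrt2$.
\end{proof}

All constants below are independent of $c$ and of the realization. For complex $\theta$ we write
\[
\zeta=e^{-\theta},\qquad \psi_\theta=U_\theta\psi,\qquad
\bH_\theta=\zeta\bA-2c^2n,\qquad h_\theta=\zeta^2p^2/2+\zeta V .
\]
With domains $\Dom\bA$ and $H^2\cap\ker n$, one has $\bH_\theta^*=\bH_{\bar\theta}$ and $h_\theta^*=h_{\bar\theta}$. We fix $\theta_0=i\pi/8$.

We use the Balslev--Combes theorem \cite{BC}, \cite[Sections XIII.10--11]{RS} on the antisymmetric space, in the following form. The operator $h_{\theta_0}$ has no spectrum in $\{\Im z>0\}$. Let $E_0\in\R\setminus\cT$. Then $\cE=\ker(h-E_0)$ has finite dimension $d\ge0$, and for $\phi\in\cE$ the map $\theta\mapsto\phi_\theta\in H^2$ is analytic in $|\Im\theta|<\pi/4$. A small closed disk $\mathbb D$ centred at $E_0$ contains no other point of $\Sp(h_{\pm\theta_0})$. For $\theta=\pm\theta_0$ the Riesz projection of $h_\theta$ for $\mathbb D$ is
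\[
P_\theta=\sum_k\phi_{k,\theta}\la\phi_{k,\bar\theta},\cdot\ra,
\]
where $(\phi_k)$ is an orthonormal basis of $\cE$.

\subsection*{Resolvent of $\bH_\theta$} Let $\psi_L$ be the component of $\psi$ in $\ker n$, and $\psi_S=\psi-\psi_L$. For $c\ge1$ let $\Lambda=\la p\ra/\la p/c\ra$, so that $1\le\Lambda\le c$. We use the dual norms
\[
\|\psi\|_+^2=\|\Lambda\psi_L\|^2+c^2\|\psi_S\|^2,\qquad
\|f\|_-^2=\|\Lambda^{-1}f_L\|^2+c^{-2}\|f_S\|^2.
\]

\begin{lemma}\label{apriori}
Let $\Im\theta=\pm\pi/8$ and let $z$ stay bounded. If $\psi\in\Dom\bA$ and $f=(\bH_\theta-z)\psi$, then
\begin{equation}\label{energy}
\|\psi\|_+^2\lesssim\|\psi\|^2+|\la\psi,f\ra|+c^{-2}\|f_S\|^2,
\end{equation}
with a constant $O(e^{C|\Re\theta|})$. The same holds for any $\psi\in L^2$, not necessarily antisymmetric, such that $A\psi\in L^2$ and $\la\psi,A\psi\ra$ is real.
\end{lemma}

\begin{proof}
We have $\zeta^{-1}f=\bA\psi-\zeta^{-1}(2c^2n+z)\psi$. Pairing with $\psi$ and taking imaginary parts gives $c^2\|\psi_S\|^2\lesssim\|\psi\|^2+|\la\psi,f\ra|$.

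The projection of $\psi$ on $\cH$ solves the equation in the sense of distributions. Denoting by a superscript $k$ its part with $n=k$, we get
\[
\zeta cD\psi_L=f^1-\zeta c(D\psi^2)^1-(\zeta V-2c^2-z)\psi^1.
\]
Apply $c^{-1}\la p/c\ra^{-1}$. The operators $\la p/c\ra^{-1}D$ and $\la p/c\ra^{-1}V$ have norm $O(c)$. On $\ker n$ the $D_j$ have orthogonal ranges, so $\|D\varphi\|=\||p|\varphi\|$ there. Hence $\|\Lambda\psi_L\|\lesssim\|\psi\|+c\|\psi_S\|+c^{-1}\|f_S\|$.
\end{proof}

For $v\in H^2\cap\ker n$ put $J_\theta v=v+\zeta Dv/2c$. Since $D^2=p^2+2\sum_{i<j}D_iD_j$,
\begin{equation}\label{J}
(\bH_\theta-z)J_\theta v=(h_\theta-z)v+\zeta^2\sum_{i<j}D_iD_jv+\frac\zeta{2c}(\zeta V-z)Dv.
\end{equation}
The last two terms are orthogonal to $\ker n$, with norm $O(\|v\|_{H^2})$.

\begin{proposition}\label{res}
Let $\theta=\pm\theta_0$ and let $z$ range over a compact set disjoint from $\Sp(h_\theta)$. For large $c$, $\bH_\theta-z$ is invertible and
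\[
\|(\bH_\theta-z)^{-1}f\|_+\lesssim\|f\|_-,\qquad
\|(\bH_\theta-z)^{-1}-(h_\theta-z)^{-1}\oplus0\|\lesssim c^{-1}.
\]
\end{proposition}

\begin{proof}
Let $f=(\bH_\theta-z)\psi$ and $v=(h_{\bar\theta}-\bar z)^{-1}\psi_L$. Pairing $f$ with $J_{\bar\theta}v$ and using \eqref{J} gives $\|\psi_L\|\lesssim\|f\|_-+\|\psi_S\|$. Thus $\|\psi\|\lesssim\|f\|_-+c^{-1}\|\psi\|_+$, and \eqref{energy} yields $\|\psi\|_+\lesssim\|f\|_-$. The adjoint satisfies the same estimate, whence invertibility. Finally, with $v=(h_\theta-z)^{-1}f_L$, formula \eqref{J} gives $\|f-(\bH_\theta-z)J_\theta v\|_-\lesssim c^{-1}\|f\|$, while $\|J_\theta v-v\|\lesssim c^{-1}\|f\|$.
\end{proof}

\begin{proposition}\label{corr}
Let $E_0,\cE,d,\mathbb D$ be as above and let $c$ be large.
\begin{enumerate}
\item The spectrum of $\bH_{\theta_0}$ in $\mathbb D$ consists of $d$ eigenvalues, counted with algebraic multiplicity, which we call resonances. They tend to $E_0$ and lie in $\{\Im z\le0\}$. The real ones are the eigenvalues of $\bH$ in $\mathbb D$, and $\bH$ has no singular continuous spectrum there.
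\item If $\bH\psi=E\psi$ with $E\in\mathbb D$ and $\|\psi\|=1$, then $\psi\in\Dom U_{\pm\theta_0}$, $\|\psi_{\pm\theta_0}\|\lesssim1$ and $\operatorname{dist}(\psi,\cE)\lesssim c^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Riesz projection $\bP_\theta$ of $\bH_\theta$ for $\mathbb D$ satisfies $\|\bP_\theta-P_\theta\|\lesssim c^{-1}$, so it has rank $d$. Shrinking $\mathbb D$ gives the convergence to $E_0$.

Let $f,g$ be entire vectors of $U_t$. For $z$ near $E_0+iT$ with $T\gg c^2$, the right-hand side of
\begin{equation}\label{cont}
\la f,(\bH-z)^{-1}g\ra=\la f_{\bar\theta},(\bH_\theta-z)^{-1}g_\theta\ra
\end{equation}
is analytic in $|\Im\theta|<\pi/4$. The identity holds for real $\theta$, hence for $\theta=\theta_0$. The half-line $E_0+i(0,\infty)$ meets $\Sp(\bH_{\theta_0})$ only inside $\mathbb D$. Indeed, $\bA-\zeta^{-1}(2c^2n+z)$ is invertible when $\Im(z/\zeta)>0$, and Proposition \ref{res} covers the remaining compact segment. So \eqref{cont} continues its left-hand side meromorphically from above to $\mathbb D$.

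By density of entire vectors, there are no resonances above the axis, and real poles are simple because $\bH$ is self-adjoint. Stone's formula excludes singular continuous spectrum. For real $E\in\mathbb D$, taking residues gives
\begin{equation}\label{residue}
\la f,1_{\{E\}}(\bH)g\ra=\la f_{\bar\theta_0},\bP^Eg_{\theta_0}\ra,
\end{equation}
where $\bP^E$ is the Riesz projection of $\bH_{\theta_0}$ at $E$. This proves (1).

By \eqref{residue}, $1_{\{E\}}(\bH)$ has finite rank, so $\psi=1_{\{E\}}(\bH)g$ for some entire $g$. Entire vectors form a core for the self-adjoint operator $U_{\theta_0}$. Hence \eqref{residue} gives $\psi\in\Dom U_{\theta_0}$ and $\psi_{\theta_0}=\bP^Eg_{\theta_0}$. The lower half-plane gives the same for $-\theta_0$. Let $\phi$ be the projection of $\psi$ on $\cE$. For $\theta=\pm\theta_0$ we have $\bP_\theta\psi_\theta=\psi_\theta$ and $P_\theta\psi_\theta=\phi_\theta$, so $\|\psi_\theta-\phi_\theta\|\lesssim c^{-1}\|\psi_\theta\|$. Therefore $\|\psi_\theta\|\lesssim1$, and
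\[
\|\psi-\phi\|^2=\la(\psi-\phi)_{-\theta_0},(\psi-\phi)_{\theta_0}\ra\lesssim c^{-2}.\qedhere
\]
\end{proof}

\section{Absence of bound states}\label{S3}

The purpose of this section is the following result.

\begin{theorem}\label{T1}
Let $N\ge2$, $Z>0$, and let $I\subset\R\setminus\cT$ be compact. There is $c_0$ such that for $c\ge c_0$:
\begin{enumerate}
\item every realization $\bH$ has neither eigenvalues nor singular continuous spectrum in $I$;
\item for $E\in I$, the equation $H\psi=E\psi$ has no non-zero solution in $H^{1/2}\cap\cH$.
\end{enumerate}
In particular, all the resonances of Proposition \ref{corr} are non-real for large $c$.
\end{theorem}

We argue by contradiction. Until the end of the section, $c$ runs through a sequence tending to infinity along which some realization has a normalized eigenvector with eigenvalue $E\in\mathbb D$. We denote by $\psi$ its projection on $\cH$. \emph{Negligible} means $O(c^{-k})$ for every $k$.

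\subsection{The pair operator} Set $x=x_1-x_2$ and $X=(X_0,x_3,\dots,x_N)$ with $X_0=(x_1+x_2)/2$. Then $D=Q+D'$ and $V=|x|^{-1}+V'$, where
\[
Q=(\alpha_1-\alpha_2)\cdot p_x,\qquad D'=\tfrac12(\alpha_1+\alpha_2)\cdot p_{X_0}+\sum_{j\ge3}D_j .
\]
The function $V'$ is smooth on the complement $\Omega$ of the other collision sets.

We use the classical reduction to scalar and vector fields, which goes back to Kemmer \cite{Ke}. Let $\varsigma$ be the spin singlet of electrons $1,2$, and identify $s\varsigma+(F\cdot\sigma_1)\varsigma$ with $(s,F)\in\C\oplus\C^3$. Since $\sigma_2\varsigma=-\sigma_1\varsigma$,
\begin{equation}\label{spin}
(\sigma_1-\sigma_2)\cdot p\,(s,F)=-2i(\dv F,\nabla s),\qquad
(\sigma_1+\sigma_2)\cdot p\,(s,F)=(0,2\curl F).
\end{equation}
Given a spherical harmonic $Y$ of degree $\ell$, put $\lambda=\ell(\ell+1)$ and consider
\[
F=F^r\,Y\hat x+F^\top\lambda^{-1/2}\,r\nabla Y+F^\perp\lambda^{-1/2}\,x\times\nabla Y,
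\]
with coefficients depending on $r=|x|$. Only $F^r$ is present if $\ell=0$. Then
\begin{equation}\label{vsh}
\begin{aligned}
r\dv F&=\big(r^{-1}(r^2F^r)'-\sqrt\lambda F^\top\big)Y,& (r\curl F)^r&=-\sqrt\lambda F^\perp,\\
(r\curl F)^\perp&=(rF^\top)'-\sqrt\lambda F^r,& (r\curl F)^\top&=-(rF^\perp)'.
\end{aligned}
\end{equation}
The next lemma is proved in the appendix.

\begin{lemma}\label{pair}
If $c\ge1$, $v\in L^2$ has compact support in $\Omega$ and $Av\in L^2$, then $\la v,Av\ra$ is real.
\end{lemma}

\subsection{Regularity along the collision set} Fix a small ball $O$ in the $X$ variables and $\varepsilon_0>0$ such that the closure of $\mathcal U=\{|x|<\varepsilon_0\}\times O$ lies in $\Omega$.

\begin{proposition}\label{smooth}
There is a function $\Psi$ on $\mathcal U$ such that $\Psi-\psi$ is negligible in $L^2(\mathcal U)$ and, for every $\mathcal Z=(x\cdot\nabla_x)^m\partial_X^\alpha$, $\mathcal Z\Psi$ is bounded and $\mathcal Z(H-E)\Psi$ is negligible in $L^2(\mathcal U)$.
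\end{proposition}

\begin{proof}
Let $\Im\theta=\pm\pi/8$ and $L_\theta=\zeta A-2c^2n-E$. Suppose that $u$ and $L_\theta u$ are locally square integrable in $\Omega$, and let $\chi\in C_c^\infty(\Omega)$ be real. By Lemma \ref{pair}, \eqref{energy} applies to $\chi u$. The matrix $[D,\chi]$ changes $n$, so $|\la\chi u,c[D,\chi]u\ra|\lesssim c\|\chi u_S\|\|u\|_{L^2(\operatorname{supp}\chi)}$. Hence
\begin{equation}\label{cacc}
\|\chi u\|_+\lesssim\|u\|_{L^2(\operatorname{supp}\chi)}+\|L_\theta u\|_{L^2(\operatorname{supp}\chi)}.
\end{equation}

For $|e|\le1/c$ let $\delta_eu=c\,(u(x,X+e)-u(x,X))$. Then $\|\delta_ev\|\lesssim\|v\|_+$, and $\delta_e$ commutes with every term of $L_\theta$ except $V'$. By analytic continuation $L_\theta\psi_\theta=0$. Applying \eqref{cacc} to $u=\delta_e^k\psi_\theta$ and using the Leibniz rule, we find by induction, for each compact $K\subset\Omega$,
\[
\|\delta_e^k\psi_\theta\|_{L^2(K)}\le C_ke^{C_k|\Re\theta|}.
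\]
This holds on both lines $\Im\theta=\pm\pi/8$. The three lines theorem, applied to $e^{-\theta^2}\delta_e^k\psi_\theta$, and Cauchy's inequalities at $\theta=0$ give $\|\delta_e^k\mathcal G^m\psi\|_{L^2(K)}\lesssim1$. Here $\mathcal G=x\cdot\nabla_x+X\cdot\nabla_X+3N/2$. Averaging over $e$ yields
\begin{equation}\label{freq}
\|\min(|p_X|,c)^k\chi\mathcal G^m\psi\|\lesssim1\qquad\text{for all }k,m\text{ and }\chi\in C_c^\infty(\Omega).
\end{equation}

Take $\chi=1$ near $\overline{\mathcal U}$ and $\eta=\eta_0(p_X/c)$, where $\eta_0\in C_c^\infty$ equals $1$ near $0$. Set $\Psi=\eta\chi\psi$. By \eqref{freq}, $(1-\eta)\chi\psi$ is negligible. Expressing $x\cdot\nabla_x$ through $\mathcal G$ and $\nabla_X$, we also see that every $\mathcal Z\Psi$ is bounded. On $\mathcal U$,
\[
(H-E)\Psi=\eta\big(c[D,\chi]-V'\chi\big)\psi+V'\eta\chi\psi .
\]
The right-hand side vanishes on $\mathcal U$ if $\eta$ is replaced by $1$, so it is negligible. All its derivatives $\mathcal Z$ are $O(c)$, hence negligible by interpolation.
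\end{proof}

\subsection{Vanishing near the collision set} We now use the variable $y=c^2x$. In this subsection $r=|y|$, and $Q$, $p$, $\nabla$ act in $y$. Put $B=\beta_1+\beta_2$ and $n'=\sum_{j\ge3}(1-\beta_j)/2$. The equation becomes
\begin{equation}\label{inner}
(cQ+B-w)\Psi=\mathcal R,\qquad w=2+2n'-\frac1r,
\end{equation}
where $\mathcal R=-c^{-1}D'\Psi-c^{-2}(V'-E)\Psi$ up to a negligible term. We treat each eigenspace of $n'$ separately on the left. There $w$ is a scalar, and $rw=(r-r_*)/r_*$ with $r_*=1/(2+2n')\le1/2$.

A \emph{coefficient} of a function of $(y,X)$ is its scalar product in $L^2(\mathbb S^2)$ with a spinor-valued polynomial in $y/r$.

\begin{proposition}\label{flat}
For $0<\delta<1/4$, every coefficient of $\Psi$ is negligible in $L^2$ on $\{r\le c^{2-2\delta}\}\times O$.
\end{proposition}

We first fix some bookkeeping. Call $f(r,X)$ \emph{regular} if all $(r\partial_r)^m\partial_X^\alpha f$ are $O(c^C)$ in $L^2(r^2dr\,dX)$, with one exponent $C$. The coefficients of $\Psi$ are regular with $C=3$. Write $f=\cO(W)$ if $f=O(c^\varepsilon W)$ for every $\varepsilon>0$. On a fixed interval $(0,r_1)$ this refers to the $L^2$ norm, and $W=c^{-\mu}$. On long intervals contained in $[1,c^{2-\delta}]$ it is a pointwise bound in $r$ for the $L^2(O)$ norm, and $W=c^{-\mu}r^M$, possibly divided by $1+r/c$. For a function of $(y,X)$ it means that each coefficient satisfies the bound; no uniformity among coefficients is required. Three rules will be used.
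\begin{enumerate}
\item[(a)] If $f$ is regular and $\cO(W)$, so are all $(r\partial_r)^m\partial_X^\alpha f$. The bounds then also hold pointwise away from $r=0$. To see this, apply $\|g\|_{H^k}\lesssim\|g\|_{L^2}^{1-k/K}\|g\|_{H^K}^{k/K}$ with $K$ large to $g=r^{3/2}f$. The variables are $(\log r,X)$, with $\log r$ in a half-line or a unit interval.
\item[(b)] If $f$ is regular and $(r-r_*)f=\cO(W)$ on $(0,r_*)$ or $(0,1)$, then $f=\cO(W)$ there. This follows from (a) and the mean value theorem.
\item[(c)] If a component of $\Psi$ is $\cO(W)$, so are its images under $r\nabla$, $\nabla_X$ and $V'$. Indeed, only finitely many coefficients enter each coefficient of the image, once $V'(c^{-2}y,X)$ is replaced by a Taylor polynomial in $y$. The remainder is smaller than any prescribed power of $c$.
\end{enumerate}
We also need an elementary lemma, proved in the appendix.

\begin{lemma}\label{ode}
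Let $\mathcal B$ be a matrix with no eigenvalue of real part $M$. Suppose that $r\partial_rf=(\mathcal B+\mathcal B_1(r))f+g$ on $[r_0,r_1]$, where $|\mathcal B_1(r)|\lesssim r_0/r+r/r_1$ and the entries of $f$ take values in a Hilbert space. Then, uniformly in $r_0,r_1$,
\[
\sup r^{-M}|f|\lesssim r_0^{-M}|f(r_0)|+r_1^{-M}|f(r_1)|+\sup r^{-M}|g|.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{flat}]
Let $\mathsf u,\mathsf l$ denote the upper and lower basis vectors. Let $(s_k,F_k)$, $1\le k\le4$, be the components of $\Psi$ along
\[
\mathsf{uu}+\mathsf{ll},\qquad \mathsf{uu}-\mathsf{ll},\qquad \mathsf{lu}+\mathsf{ul},\qquad \mathsf{lu}-\mathsf{ul}
\]
for electrons $1,2$, and let $(\rho_k,R_k)$ be those of $\mathcal R$. By \eqref{spin}, equation \eqref{inner} reads
\begin{equation}\label{sys}
\begin{aligned}
-2ic\dv F_3+2s_2-ws_1&=\rho_1,&\quad -2ic\nabla s_3+2F_2-wF_1&=R_1,\\
2s_1-ws_2&=\rho_2,& 2c\curl F_4+2F_1-wF_2&=R_2,\\
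-2ic\dv F_1-ws_3&=\rho_3,& -2ic\nabla s_1-wF_3&=R_3,\\
-ws_4&=\rho_4,& 2c\curl F_2-wF_4&=R_4.
\end{aligned}
\end{equation}
The matrices $\alpha_1+\alpha_2$ annihilate the component $s_3$. Thus $s_3$ enters $\mathcal R$ only through $\rho_3$.

\textbf{Step 1: $r\le1$.} Put $b=s_3/c$. Assume that $s_1,s_2,b,s_4$ and all $F_k$ are $\cO(c^{-\mu})$ on $(0,1)$, which is true for $\mu=-3$. We show that they are $\cO(c^{-\mu-1/2})$. Write $\approx$ for equality modulo $\cO(c^{-\mu-1})$. By (c), $\rho_3/c$ and all the other right-hand sides of \eqref{sys} are $\approx0$. We multiply the differential equations by $r/c$, and we also eliminate the terms of size $c$ in the right column by taking a curl or a divergence. This gives
\begin{equation}\label{limit}
\begin{gathered}
r\nabla s_1\approx0,\qquad r\nabla b\approx0,\qquad ws_2\approx2s_1,\qquad ws_4\approx0,\\
\begin{aligned}
r\dv F_1&\approx\tfrac i2rwb,& r\curl(wF_1)&\approx0,&\quad r\dv F_3&\approx0,& r\curl(wF_3)&\approx0,\\
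r\dv(wF_2)&\approx irwb,& r\curl F_2&\approx0,& r\dv(wF_4)&\approx0,& r\curl F_4&\approx0.
\end{aligned}
\end{gathered}
\end{equation}

\emph{Degree $\ell=0$.} Evaluating $ws_2\approx2s_1$ at $r_*$ gives $s_1(r_*)\approx0$. Hardy's inequality then gives $s_1\approx0$ and $b\approx b(r_*)$. Curls have no component of degree zero, so \eqref{sys} gives $wF_4\approx0$ and $wF_2\approx2F_1$. In particular $F_1^r(r_*)\approx0$. Since $r^{-2}$ is not square integrable at the origin, the divergence equations can be integrated from $0$. By Hardy's inequality,
\[
F_3^r\approx0,\qquad F_1^r\approx\frac{i\,b(r_*)}{2r^2}\int_0^rw(t)t^2dt .
\]
As $w<0$ on $(0,r_*)$, we conclude that $b(r_*)\approx0$. With (b), all unknowns are $\approx0$.

\emph{Degree $\ell\ge1$.} The tangential parts of the gradients give $s_1\approx0$ and $b\approx0$. Then $s_2\approx0$ and $s_4\approx0$ by (b). Each $F=F_k$ now satisfies $r\dv(w_1F)\approx0$ and $r\curl(w_2F)\approx0$, where $\{w_1,w_2\}=\{1,w\}$. By \eqref{vsh} and (b), $F^\perp\approx0$ and
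\begin{equation}\label{two}
r^{-1}(r^2w_1F^r)'-\sqrt\lambda\,w_1F^\top=g_1\approx0,\qquad
(rw_2F^\top)'-\sqrt\lambda\,w_2F^r=g_2\approx0.
\end{equation}
It follows that
\[
\big(r^4wF^r\overline{F^\top}\big)'
=r^3w\Big(\sqrt\lambda\,(|F^r|^2+|F^\top|^2)+F^r\overline{F^\top}\Big)
+r^3\big(w_2g_1\overline{F^\top}+w_1F^r\overline{g_2}\big).
\]
Integrate the real part over $(0,r_*)\times O$. The boundary term vanishes at $r_*$ because $F$ is smooth and $w(r_*)=0$. It tends to zero along a sequence $r\to0$ because $F\in L^2$. Since $\lambda\ge2$ and $rw_1,rw_2$ are bounded, $f=(F^r,F^\top)$ satisfies
\[
\int_0^{r_*}\!\!\int_O(r_*-r)|f|^2r^2\,dX\,dr\lesssim\|(g_1,g_2)\|\,\|f\|=\cO(c^{-2\mu-1}).
\]
By (b), $f=\cO(c^{-\mu-1/2})$ on $(0,r_*)$. By (a), its derivatives at $r_*$ obey the same bound.

On $[r_*,1]$, \eqref{two} has the form $(r-r_*)f'=\mathcal B(r)f+g$ with $\mathcal B$ smooth and $g\approx0$. Take an integer $k>\sup|\mathcal B|$ and subtract from $f$ its Taylor polynomial of degree $k-1$ at $r_*$. The remainder $\tilde f$ solves the same system. Its source vanishes to order $k$, so it is bounded by $\cO(c^{-\mu-1/2})(r-r_*)^k$. Integrating from $r_*$, the finite quantity $q=\sup(r-r_*)^{-k}|\tilde f|$ satisfies $kq\le q\sup|\mathcal B|+\cO(c^{-\mu-1/2})$. Hence $f=\cO(c^{-\mu-1/2})$ on $(0,1)$.

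By induction on $\mu$, every coefficient of $\Psi$ is negligible on $(0,1]$.

\textbf{Step 2: $1\le r\le c^{1/2}$.} Assume that $\Psi=\cO(W)$ with $W=c^{-\mu}r^M$ and $M>0$. This is true for $\mu=-3$. Since $r/c\le c^{-1/2}$, the relations \eqref{limit} hold modulo $\cO(c^{-1/2}W)$. Moreover $r\nabla s_3$ and $rwb$ are now of that size. Here $w\ge1$ and $rw'/w=O(1/r)$. Differentiating the two algebraic relations and using \eqref{vsh}, we find that the coefficients attached to one harmonic of degree $\ell$ satisfy
\[
r\partial_rf=(\mathcal B_\ell+O(1/r))f+\cO(c^{-1/2}W),
\]
with a constant matrix $\mathcal B_\ell$. Choose $M$ outside the countable set of real parts of eigenvalues of the $\mathcal B_\ell$. The left endpoint values are negligible and the right ones are $O(c^3)$. Lemma \ref{ode} therefore replaces $W$ by the larger of $c^{-1/2}W$ and $c^3(r/c^{1/2})^M$. After finitely many steps $\Psi=\cO(c^3(r/c^{1/2})^M)$. As $M$ can be arbitrarily large, all coefficients are negligible for $r\le c^{1/3}$.

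\textbf{Step 3: $c^{1/4}\le r\le r_1=c^{2-\delta}$.} Set $\varrho=r/c$ and $m=1+\varrho$. Fix a non-integer $M>1$ and assume
\begin{equation}\label{hyp}
\Psi_L=\cO(W),\qquad\Psi_S=\cO(W/m),\qquad W=c^{-\mu}r^M.
\end{equation}
This is true for $\mu=-4$. We show that it holds with $W'=\max\big(c^{-\delta}W,\,c^4(r/r_1)^M\big)$ in place of $W$.

Write \eqref{inner} as $(T-\nu)\Psi=f$, with $T=cQ+B$, $\nu=2+2n'$ and $f=\mathcal R-\Psi/r$. Since $D'$ changes $n$ and $m/c+m^2/r\lesssim c^{-\delta}$,
\[
f_L=\cO(W'/m^2),\qquad f_S=\cO(W'/m).
\]
The operator $T$ is a sum of two commuting square roots of $1+c^2p^2$. Thus $T^3=4(1+c^2p^2)T$ and
\begin{equation}\label{scalar}
\nu(4c^2p^2+4-\nu^2)\Psi=(T^2+\nu T+\nu^2-4-4c^2p^2)f.
\end{equation}

If $n'=0$, then $\nu=2$ and \eqref{scalar} becomes
\[
-8r^2\Delta\Psi=r^2(Q^2-4p^2)f+4\varrho\,r\big(Qf_L+(Qf_S)_L\big)+8\varrho^2f_L .
\]
Hence $r^2\Delta\Psi_L=\cO(W')$ and $r^2\Delta\Psi_S=\cO(W'/m)$. On scalar harmonics of degree $\ell$, $r^2\Delta$ acts as $\mathcal L=(r\partial_r)^2+r\partial_r-\lambda$, whose exponents are integers. Apply Lemma \ref{ode} with the weight $W'$ to $\Psi_L$, and with each of the weights $W'$ and $W'/\varrho$ to $\Psi_S$. The endpoint values are admissible by Step 2 and the definition of $W'$. This proves the claim for $n'=0$.

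If $n'\ge1$, put $\kappa^2=\nu^2/4-1>0$. By \eqref{scalar}, each scalar harmonic coefficient $u$ satisfies
\[
\mathcal Lu+\kappa^2\varrho^2u=g=\cO(mW').
\]
Fix a small $\varepsilon>0$. For $\varrho\ge c^\varepsilon$, iterate $u=(\kappa\varrho)^{-2}(g-\mathcal Lu)$. By (a), each iteration gains $c^{-2\varepsilon}$ until $u=\cO(W'/m)$. For $1\le\varrho\le c^\varepsilon$, the function $v=\varrho u$ solves $\partial_\varrho^2v+(\kappa^2-\lambda\varrho^{-2})v=g/\varrho$. This equation has a bounded propagator on $[1,\infty)$. Integrating from $\varrho=c^\varepsilon$ gives $u=\cO(c^{C\varepsilon}W'/m)$, with $C$ depending only on $M$. Since $\varepsilon$ is arbitrary, $u=\cO(W'/m)$ for all $\varrho\ge1$. Lemma \ref{ode} on $[c^{1/4},c]$ covers the remaining range.

Iterating the improvement of \eqref{hyp} gives $\Psi=\cO(c^4(r/r_1)^M)$. Since $M$ is arbitrarily large, the proposition follows.
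\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We use the structure theorem of \cite{FHHS}: near a point where $x_1=x_2$ is the only collision, a solution of $h\phi=E_0\phi$ has the form $\phi^{(1)}+|x|\phi^{(2)}$, with $\phi^{(1)},\phi^{(2)}$ real analytic. Choose $\mathcal U$ so small that this gives, for every $\phi\in\cE$, a convergent expansion
\[
\phi(x,X)=\sum_{k\ge0}|x|^k\phi^{[k]}(x/|x|,X)\quad\text{on }\mathcal U.
\]
Here $\phi^{[k]}$ is a polynomial of degree at most $k$ in its first argument. If all $\phi^{[k]}$ vanish, then $\phi=0$, because $\phi$ is analytic on the connected complement of the collision sets. As $\dim\cE<\infty$, the map $\phi\mapsto(\phi^{[k]})_{k\le K}$ is injective for some $K$. Let $\pi_K$ be the projection on harmonics of degree at most $K$. By scaling, for small $t$,
\[
\|\pi_K\phi\|_{L^2(\{|x|\le t\}\times O)}\gtrsim t^{K+3/2}\|\phi\|\qquad(\phi\in\cE).
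\]
Proposition \ref{corr} provides $\phi\in\cE$, depending on $c$, with $\|\phi\|\to1$ and $\|\psi-\phi\|\lesssim c^{-1}$. Take $t=c^{-2\delta}$. By Propositions \ref{smooth} and \ref{flat}, the left-hand side is $O(c^{-1})$. This is a contradiction when $\delta(2K+3)<1$.

Thus $\mathbb D$ contains no eigenvalue of $\bH$ for large $c$. Covering $I$ by finitely many disks proves (1). By interpolation, $A:H^{1/2}\to H^{-1/2}$ is bounded and symmetric. So Lemma \ref{real} applies to the closure of $A$ on $\{\psi\in H^{1/2}\cap\cH:A\psi\in L^2\}$, and (2) follows from (1).
\end{proof}

\section{Application to resonance widths}\label{S4}

In this section $E_0$ is a discrete eigenvalue of $h$. Define a non-negative Hermitian form on $\cE$ by
\[
\mathsf C(\tilde\phi,\phi)=\sum_{i<j}\la\tilde\phi,\delta(x_i-x_j)\phi\ra .
\]

\begin{theorem}\label{T2}
Every resonance $z$ converging to $E_0$ satisfies $z=E_0+O(c^{-2})$ and
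\[
\Im z=-\frac{\pi^2}{2c^4}\,\mathsf C(\phi,\phi)+o(c^{-4})
\]
for some normalized $\phi\in\cE$, possibly depending on $c$.
\end{theorem}

If $\cE$ is irreducible under spatial and spin rotations, $\mathsf C(\phi,\phi)$ does not depend on $\phi$. This gives the statement of the introduction.

The proof uses a quasimode. Its first terms are those of direct perturbation theory \cite{Ku}, and the others resolve the singular sphere. For a pair $a=\{i,j\}$ let $\Pi_a$ be the singlet projection, and set
\[
r_a=|x_i-x_j|,\qquad V_a=\zeta/r_a,\qquad K_a=\tau_i\tau_j\Pi_a,\qquad q_a=\alpha_i-\alpha_j .
\]
By \eqref{spin}, for $\xi\in\R^3$,
\begin{equation}\label{alg}
q_a(\Pi_a-K_a)=0,\qquad(q_a\cdot\xi)^2(\Pi_a+K_a)=4|\xi|^2(\Pi_a+K_a).
\end{equation}

\begin{lemma}\label{cusp}
For $\phi\in\cE$, the function $v=\sum_{a=\{i,j\}}(\zeta^2D_iD_j+V_aK_a)\phi_\theta$ is analytic in $|\Im\theta|<\pi/4$ with values in $H^1$.
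\end{lemma}

The proof is given in the appendix.

\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{Step 1: the quasimode.} Let $\theta=\pm\theta_0$ and
\[
G(r)=\frac{\zeta}{r-\zeta/2c^2},\qquad k(x)=\frac{x}{16i|x|^3}\int_0^{|x|}G(t)\,t\,dt .
\]
Put $G_a=G(r_a)$ and $k_a=k(x_i-x_j)$. Then
\begin{equation}\label{Gk}
G_a-V_a=\frac{V_aG_a}{2c^2},\qquad 16i\zeta(\dv k)(x_i-x_j)=V_aG_a,\qquad |G_a|+|k_a|\lesssim\frac1{r_a+c^{-2}}.
\end{equation}
For $\phi\in\cE$ define $u=u^0+c^{-2}b_0+c^{-3}b_1\in H^1\cap\cH$ by
\[
u^0=J_\theta\phi_\theta+\frac v{4c^2},\qquad
b_0=\frac14\sum_aG_a(\Pi_a-K_a)\phi_\theta,\qquad
b_1=\sum_ak_a\cdot q_a(\Pi_a+K_a)\phi_\theta.
\]
Since $nv=2v$, formula \eqref{J} gives
\[
f^0:=(\bH_\theta-E_0)u^0=-\sum_aV_aK_a\phi_\theta+c^{-1}g_1+c^{-2}g_2,
\]
with $g_1=\frac\zeta2(\zeta V-E_0)D\phi_\theta+\frac\zeta4Dv$ and $g_2=\frac14(\zeta V-E_0)v$.

By \eqref{alg}, the derivatives of $G_a$ do not contribute to $Db_0$. Since $k$ is a gradient, those of $k_a$ contribute to $Db_1$ only through $\dv k$. The singular terms of $f=(\bH_\theta-E_0)u$ thus add up to
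\[
\sum_a\Big(-V_aK_a+G_aK_a+\frac{V_aG_a}{4c^2}\big((\Pi_a-K_a)-(\Pi_a+K_a)\big)\Big)\phi_\theta,
\]
which vanishes by \eqref{Gk}. What remains is $f=c^{-1}g_o+c^{-2}g_e$, where
\begin{align*}
g_o&=g_1+\frac\zeta4\sum_aG_aD(\Pi_a-K_a)\phi_\theta-2b_1+c^{-2}(\zeta V-E_0)b_1,\\
g_e&=g_2+\frac14\sum_a(\zeta V-V_a-E_0)G_a(\Pi_a-K_a)\phi_\theta+\zeta\sum_ak_a\cdot Dq_a(\Pi_a+K_a)\phi_\theta.
\end{align*}
The vectors $b_1,g_1,g_o$ have odd $n$, and $v,b_0,g_2,g_e$ have even $n$.

Call a vector \emph{tame} if, as $c\to\infty$, it converges in $L^2$ to $U_\theta g_\infty$. Here $g_\infty$ is required to be the same for both signs of $\theta$, and dilation analytic in $|\Im\theta|<\pi/4$. All the vectors just listed are tame, by \eqref{Gk}, Lemma \ref{cusp} and dominated convergence. For this we use that a product of two different Coulomb terms, one of which is $1/r_a$, maps $H^2$ to $L^2$. That follows from two Hardy inequalities, the first in a variable $x_i$, $i\in a$, absent from the other term.

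A tilde will denote the same objects built from $\tilde\phi\in\cE$ and $\bar\theta$. For tame vectors, the limit of $\la\tilde g,g\ra$ does not depend on the sign of $\theta$.

\textbf{Step 2: the second-order term.} Let $R(z)=(\bH_\theta-z)^{-1}$. We claim that, uniformly on $\partial\mathbb D$,
\begin{equation}\label{second}
c^4\la\tilde f,R(z)f\ra\longrightarrow\la\tilde\gamma,(h_\theta-z)^{-1}\gamma\ra-\tfrac12\la\tilde g_o,n^{-1}g_o\ra,
\qquad\gamma=\big(g_e+\tfrac\zeta2Dg_o\big)_L,
\end{equation}
where the vectors on the right are replaced by their limits. Both sides are bounded forms in $(g_o,g_e)\in L^2$, uniformly in $c$. This follows from Proposition \ref{res} and the boundedness of $(h_\theta-z)^{-1}:H^{-1}\to H^1$. We may thus take $g_o,g_e$ fixed in $H^1$. Then \eqref{J} and Proposition \ref{res} give
\[
\Big\|R(z)(cg_o+g_e)-J_\theta(h_\theta-z)^{-1}\gamma+\frac1{2c}n^{-1}g_o\Big\|_+\lesssim c^{-1},
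\]
which implies \eqref{second}. Since $E_0$ is discrete, we can take $\mathbb D$ so small that $\partial\mathbb D$ avoids $\Sp(h_\theta)$ for all $|\Im\theta|\le\pi/8$. The limit in \eqref{second} is then analytic in $\theta$ and constant for real $\theta$. It is therefore the same for both signs.

\textbf{Step 3: comparison of the two signs.} For $\theta=\pm\theta_0$ consider the forms on $\cE$
\[
S^\pm=\la\tilde u,\bP_\theta u\ra,\qquad M^\pm=\la\tilde u,(\bH_\theta-E_0)\bP_\theta u\ra .
\]
The adjoint identity gives $(S^+)^*=S^-$ and $(M^+)^*=M^-$. From
\[
\la\tilde u,R(z)u\ra=\frac{\la\tilde u,u\ra}{E_0-z}-\frac{\la\tilde u,f\ra}{(E_0-z)^2}+\frac{\la\tilde f,R(z)f\ra}{(E_0-z)^2}
\]
we obtain
\[
S^\pm=\la\tilde u,u\ra+O(c^{-4}),\qquad
M^\pm=\la\tilde u,f\ra-\frac1{2\pi i}\oint_{\partial\mathbb D}\frac{\la\tilde f,R(z)f\ra}{z-E_0}\,dz .
\]
Parity in $n$ and tameness give
\begin{equation}\label{SM}
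S^\pm=1+O(c^{-2}),\qquad S^+-S^-=o(c^{-2}),\qquad M^\pm=O(c^{-2}).
\end{equation}
Next we write
\[
\la\tilde u,f\ra=\la\tilde u^0,f^0\ra+\la\tilde f^0,u-u^0\ra+\la\tilde u-\tilde u^0,f\ra .
\]
The first term is analytic in $\theta$ across the real axis, hence independent of $\theta$. By parity, and since the $K_a\phi_\theta$ lie in mutually orthogonal spinor subspaces, the other two add up to $c^{-4}$ times products of tame vectors, plus
\[
\frac1{4c^2}\sum_aI_a^\pm,\qquad I_a^\pm=\la\Pi_a\tilde\phi_{\bar\theta},V_aG_a\Pi_a\phi_\theta\ra .
\]
Each $I_a^\pm$ is independent of $\theta$ in $0<\pm\Im\theta<\pi/4$, so we let $\theta\to0$. Let $\omega_a(r)$ be the mean over $|x_i-x_j|=r$ of $(\Pi_a\tilde\phi)^*\Pi_a\phi$, integrated in the remaining variables. The embedding $H^2(\R^3,L^2)\subset C^{1/2}(\R^3,L^2)$ justifies the limit
\[
I_a^\pm=4\pi\int_0^\infty\frac{r\,\omega_a(r)\,dr}{r-1/2c^2\pm i0},\qquad\text{so that}\qquad
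I_a^+-I_a^-=-\frac{4\pi^2i}{c^2}\big(\omega_a(0)+o(1)\big).
\]
Triplet components vanish at $x_i=x_j$, so $\sum_a\omega_a(0)=\mathsf C(\tilde\phi,\phi)$. With Step 2 we conclude that
\begin{equation}\label{jump}
\frac{M^+-(M^+)^*}{2i}=-\frac{\pi^2}{2c^4}\,\mathsf C+o(c^{-4}).
\end{equation}

Since $S^+$ is invertible, $\phi\mapsto\bP_{\theta_0}u$ is an isomorphism onto the range of $\bP_{\theta_0}$. For each resonance $z$ there is thus a normalized $\phi$ with $M^+\phi=(z-E_0)S^+\phi$. Then $z-E_0=M^+(\phi,\phi)/S^+(\phi,\phi)$, and \eqref{SM} and \eqref{jump} complete the proof.
\end{proof}

\appendix
\section{Technical proofs}

\subsection{Proof of Lemma \ref{pair}}
The potential $V'$ is bounded on the support of $v$. After a Fourier transform in $X$, $D'$ is a Hermitian matrix in each fibre. It therefore suffices to show that $cQ+1/r$, with $r=|x|$, is essentially self-adjoint on $H^1(\R^3,\C^{16})$.

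Let $u\in L^2$ solve $(cQ+1/r\mp i)u=0$. Diagonalize $\tau_1,\tau_2$ and restrict to one spherical harmonic. By \eqref{spin}, $u=(s,F)$ solves one of the systems
\[
-i\dv F=\kappa s,\quad -i\nabla s=\kappa F,\qquad\text{or}\qquad s=0,\quad\curl F=\kappa F.
\]
Here $r\kappa$ is an affine function of $r$ without real zeros, equal to $\pm1/2c$ at $r=0$.

In the first case $-\dv(\kappa^{-1}\nabla s)=\kappa s$. This equation has a regular singular point at $0$, with exponents $\nu$ given by $(\nu+1)^2=\lambda+1-1/4c^2$. In the second case $F=0$ if $\ell=0$. If $\ell\ge1$, \eqref{vsh} expresses $F$ through $f=F^\perp$, and
\[
-\big((rf)'/\kappa\big)'+\frac{\lambda f}{r\kappa}=r\kappa f .
\]
The exponents are now given by $(\nu+1)^2=\lambda-1/4c^2$.

In both cases $|\nu+1|>1/2$, so square integrability selects $\nu>-1/2$, and $u=O(r^\nu)$. Apply Green's formula on an annulus. The boundary terms are $O(r^2|u|^2)$. They tend to zero as $r\to0$ and along a sequence $r\to\infty$. Hence $\|u\|=0$. \qed

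\subsection{Proof of Lemma \ref{ode}}
In the variable $\log r$, the function $r^{-M}f$ solves a system with matrix $\mathcal B-M+\mathcal B_1$, and $\mathcal B-M$ has no purely imaginary eigenvalue. If $\mathcal B_1=0$, integrate the stable part from the left endpoint and the unstable part from the right one. In general, choose $K$ so large that $\mathcal B_1f$ can be absorbed on $[Kr_0,r_1/K]$, and use Gronwall's lemma on the two remaining intervals. If $r_1\le K^2r_0$, Gronwall's lemma alone suffices. \qed

\subsection{Proof of Lemma \ref{cusp}}
Let $\Gamma=(p^2/2+1)^{-1}$. The eigenvalue equation gives $\zeta^2\phi_\theta=\Gamma(E_0+\zeta^2-\zeta V)\phi_\theta$. It is therefore enough to prove that $K_ar_a^{-1}-D_iD_j\Gamma V$ is bounded from $H^2\cap\ker n$ to $H^1$. Let $\varphi$ belong to the former space.

Any Coulomb term $V''$ other than $1/r_a$ commutes with one of $D_i,D_j$, say $D_j$. Then $D_iD_j\Gamma V''\varphi=D_i\Gamma V''D_j\varphi\in H^1$.

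The function $(1-\Pi_a)\varphi$ is odd in $x_i-x_j$. Poincar\'e's inequality on spheres and Hardy's inequality give $r_a^{-2}(1-\Pi_a)\varphi\in L^2$. Hence $r_a^{-1}(1-\Pi_a)\varphi\in H^1$, a space preserved by $D_iD_j\Gamma$.

It remains to treat $\big(K_a(p^2/2+1)-D_iD_j\Pi_a\big)\Gamma r_a^{-1}\varphi$. Let $p'$ consist of $p_i+p_j$ and the $p_l$ with $l\notin a$. When $p'=0$ one has $D_iD_j\Pi_a=|p_i|^2K_a=K_ap^2/2$. The Fourier multiplier is thus $O(\la p'\ra/\la p\ra)$. Since $p'$ commutes with $r_a^{-1}$, we have $\la p'\ra r_a^{-1}\varphi\in L^2$, and the result follows. \qed

\end{document}
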